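\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}^{d-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Cohesive dynamics without a displacement bound:\\ the sharp form of the small horizon limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lipton's nonlocal cohesive model of dynamic fracture as the horizon tends to zero. Its convergence to a brittle fracture evolution was obtained under a uniform bound on the displacements. The wave equation for the limit was obtained under three further hypotheses on the crack set. We remove all four hypotheses. For all data of finite energy the evolutions converge along a subsequence in $L^p$, uniformly in time, for every $p<2$. At every instant the limit lies in $GSBD^2$ and obeys the energy inequality of fracture mechanics, and it solves the elastic wave equation. We then show that neither the exponent nor the space can be improved. We construct one bounded initial displacement, one smooth initial velocity and one arbitrarily small body force in $L^1(0,T;L^2)$ for which a fixed part of the mean square displacement concentrates on sets of vanishing volume. For these data mean square convergence fails, and the limit does not have bounded deformation.
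\end{abstract}

\section{Introduction}

A running crack couples elastic waves on the scale of the specimen to the failure of material on a much smaller scale. The peridynamic formulation of Silling \cite{Silling} describes both by one equation, in which material points exchange forces over a finite distance called the horizon. Lipton \cite{Lipton14,Lipton} introduced pair forces that are elastic at small strain and soften at large strain, scaled so that the work needed to open a crack is proportional to its area. A basic question is what remains of this dynamics when the horizon $\ep$ tends to zero.

The model is as follows. For $\xi$ in the unit ball $B_1\subset\R^d$ and $e=\xi/|\xi|$, the strain of the bond joining $x$ to $x+\ep\xi$ is
\[
S=S^\ep_u(x,\xi)=\frac{u(x+\ep\xi)-u(x)}{\ep|\xi|}\cdot e .
\]
Given a concave bounded potential $f$ and an influence function $J$, the stored energy is
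\begin{equation}\label{PD}
PD^\ep(u)=\frac1{\omega_d\,\ep}\int_{\R^d}\int_{B_1}J(|\xi|)\,f\big(\ep|\xi|S^2\big)\,d\xi\,dx ,
\end{equation}
where $\omega_d=|B_1|$. The displacement $u^\ep$ evolves by Newton's law for this energy.

The main result of \cite[Sections 5 and 6]{Lipton} has two parts. The first assumes that $u^\ep$ is bounded in $L^\infty$, uniformly in $\ep$ and in time. It states that a subsequence converges in $C([0,T];L^2)$ to an $SBD$ valued evolution with bounded Griffith energy. The second identifies the limit as a solution of the elastic wave equation under three more hypotheses: the limit jump set is closed, it coincides with the set on which the nonlocal fracture sets concentrate, and no bond softens away from those sets. All four hypotheses concern the unknown solutions. Later work recovers the wave equation together with traction free crack faces when the crack is straight and its structure is prescribed, see Lipton and Jha \cite{LiptonJha} and, for a model with irreversible damage, Lipton and Bhattacharya \cite{LiptonBhattacharya}. For linear bond forces the small horizon limit is treated in \cite{MengeshaDu}.

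The static theory is further advanced. Energies of the form \eqref{PD} go back to Gobbino \cite{Gobbino} and Gobbino and Mora \cite{GobbinoMora}. Almi, Davoli, Kubin and Tasso \cite{ADKT} proved compactness and $\Gamma$-convergence for a symmetric gradient version with no bound on the displacement. The limit space is Dal Maso's $GSBD$ \cite{DalMaso}, as follows from the slicing characterizations in \cite{ADKT} and in Chambolle and Crismale \cite{CC}. These results concern energies and convergence in measure. They do not address the bond forces or mean square convergence of evolutions.

In this paper we determine which conclusions of \cite{Lipton} hold when no hypothesis is made on the solutions. The energy bound, the energy inequality and the wave equation all hold, with $GSBD$ in place of $SBD$, and the convergence takes place in $C([0,T];L^p)$ for every $p<2$. The remaining two conclusions, mean square convergence and membership in $SBD$, are false in general. Since the evolutions are bounded in $L^2$, the failure at $p=2$ is a concentration effect. It is easy to produce concentration with data that depend on $\ep$. Our example uses a single set of data. A small force cuts out many tiny cranks between two bodies in relative motion, and the cranks take up a fixed part of the motion. The force lies in $L^1(0,T;L^2)$, the class governed by the energy estimate. We do not know whether the same failure can occur for forces that are $C^1$ in time.

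Section \ref{sec2} states the initial value problem. Section \ref{sec3} gives the convergence theorems and Section \ref{sec4} the counterexample. All proofs are in Section \ref{sec5}, and Section \ref{sec6} concludes.

\section{The cohesive evolution}\label{sec2}

Let $d\in\{2,3\}$, let $D\subset\R^d$ be bounded and open, and let $D_s\Subset D$ be open. The displacement is held at zero on $D\setminus D_s$. We write $L^2_0$ for the fields in $L^2(\R^d;\R^d)$ that vanish outside $D_s$, and we take $\ep<\dist(D_s,\partial D)$. The $L^2$ norm and product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|b\|_*=\int_0^T\|b(t)\|\,dt$. The standing assumption is the following.

\begin{itemize}
\item[(A)] The potential $f\in C^2([0,\infty))$ is nonnegative and concave, with $f(0)=0$, $f'(0)>0$, $f_\infty=\lim_{r\to\infty}f(r)<\infty$ and $\sup_r r|f''(r)|<\infty$. The function $J\ge0$ is bounded and measurable on $[0,1)$ and is not almost everywhere zero.
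\end{itemize}
Thus $f$ is nondecreasing, $f(r)/r$ is nonincreasing, and
\begin{equation}\label{concave}
0\le rf'(r)\le f(r),\qquad f(1)\min(r,1)\le f(r)\le\min\big(f'(0)r,f_\infty\big).
\end{equation}
The cohesive evolution $u^\ep(t)\in L_0^2$ solves
\begin{equation}\label{motion}
\rho u^\ep_{tt}=\cL^\ep u^\ep+b\ \text{ in }D_s,\qquad u^\ep(0)=u_0,\quad u^\ep_t(0)=v_0,
\end{equation}
where $\rho>0$ and
\[
\cL^\ep u(x)=-\nabla PD^\ep(u)(x)=\frac4{\omega_d\,\ep}\int_{B_1}J(|\xi|)f'\big(\ep|\xi|S^2\big)\,S\,e\,d\xi .
\]
The map $\cL^\ep$ is globally Lipschitz on $L^2$, because $s\mapsto sf'(s^2)$ is Lipschitz and $1/|\xi|$ is integrable. So for $u_0,v_0\in L_0^2$ and $b\in L^1(0,T;L_0^2)$ there is a unique solution in $W^{2,1}(0,T;L_0^2)$. For fixed $\ep$ it depends continuously on these data in $C([0,T];L^2)$. It satisfies
\begin{equation}\label{balance}
\frac\rho2\|u^\ep_t(t)\|^2+PD^\ep(u^\ep(t))=\frac\rho2\|v_0\|^2+PD^\ep(u_0)+\int_0^t\langle b,u_t^\ep\rangle\,ds .
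\end{equation}

The space $GSBD^2(D)$ consists of the functions in $GSBD(D)$ \cite{DalMaso} whose approximate strain $\E u$ is square integrable and whose jump set $J_u$ has finite area. For $u\in L_0^2\cap GSBD^2(D)$ set
\[
LEFM(u)=\int_D\big(2\mu|\E u|^2+\lambda(\tr\E u)^2\big)\,dx+\mathcal G_c\,\Ha(J_u),
\]
\[
\mu=\lambda=\frac{f'(0)}{d+2}\int_0^1r^dJ\,dr,\qquad \mathcal G_c=\frac{2\omega_{d-1}}{\omega_d}f_\infty\int_0^1r^dJ\,dr ,
\]
and set $LEFM(u)=\infty$ for all other $u\in L_0^2$. These are the constants of \cite{Lipton}. The stress is the derivative of the energy density,
\begin{equation}\label{stress}
\sigma(u)=4\mu\,\E u+2\lambda(\tr\E u)I .
\end{equation}
It is twice the expression printed in \cite[Section 6]{Lipton}, since the energy density above carries no factor $1/2$. We say that the data have \emph{finite energy} if $u_0,v_0\in L_0^2$, $LEFM(u_0)<\infty$ and $b\in L^1(0,T;L_0^2)$.

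\section{The small horizon limit without auxiliary hypotheses}\label{sec3}

In this section we assume only (A) and finite energy data. Let $\ep_k\to0$ be any sequence of horizons.

\begin{theorem}[Convergence of the evolutions]\label{thmconv}
There are a subsequence and a Lipschitz map $u^0:[0,T]\to L_0^2$, with weakly continuous velocity $u^0_t$, such that
\[
\max_{0\le t\le T}\|u^{\ep_k}(t)-u^0(t)\|_{L^p}\to0\qquad\text{for all }1\le p<2 .
\]
For every $t$ we have $u^{\ep_k}(t)\rightharpoonup u^0(t)$ and $u_t^{\ep_k}(t)\rightharpoonup u_t^0(t)$ in $L^2$. In particular $u^0(0)=u_0$ and $u_t^0(0)=v_0$.
\end{theorem}

The energy lost by the limit up to time $t$ is
\[
\mathcal D(t)=\frac\rho2\|v_0\|^2+LEFM(u_0)+\int_0^t\langle b,u^0_t\rangle\,ds-\frac\rho2\|u_t^0(t)\|^2-LEFM(u^0(t)).
\]

\begin{theorem}[Energy inequality at every time]\label{thmenergy}
For every $t\in[0,T]$ we have $u^0(t)\in GSBD^2(D)$ and $\mathcal D(t)\ge0$. Moreover
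\begin{equation}\label{defect}
\limsup_{k\to\infty}\max_{0\le t\le T}\|u^{\ep_k}(t)-u^0(t)\|\le\int_0^T\sqrt{2\mathcal D(t)/\rho}\;dt .
\end{equation}
\end{theorem}

\begin{theorem}[The limit solves the wave equation]\label{thmwave}
For every $t\in[0,T]$ the nonlocal force $\cL^{\ep_k}u^{\ep_k}(t)$ converges to $\dv\sigma(u^0(t))$ in the sense of distributions on $D_s$. For all $\phi\in C_c^\infty(D_s;\R^d)$,
\begin{equation}\label{wave}
\rho\langle u^0_t(t)-v_0,\phi\rangle=\int_0^t\Big(\langle b,\phi\rangle-\int_D\sigma(u^0):\E\phi\,dx\Big)ds .
\end{equation}
Thus $\rho u^0_{tt}=\dv\sigma(u^0)+b$ in $(0,T)\times D_s$.
\end{theorem}

\begin{remark}
The test functions in \eqref{wave} need not avoid the crack. By \eqref{defect}, the convergence holds in mean square whenever the limit conserves energy. If the $L^\infty$ hypothesis of \cite{Lipton} holds, interpolation gives convergence for $p=2$. In that case $u^0(t)$ is bounded, so it lies in $SBD$ by the slicing criterion of \cite{ACD}. The conclusions of \cite{Lipton} are then recovered without the three hypotheses on the crack set.
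\end{remark}

\section{Concentration and the failure of mean square convergence}\label{sec4}

We now show that the range $p<2$ and the space $GSBD^2$ are optimal for finite energy data. Here we need mild extra conditions on the material.

\begin{itemize}
\item[(B)] The function $J$ has bounded variation, $f\in C^3$, and $g(s)=sf'(s^2)$ satisfies $|g(s)|+|g'(s)|+|g''(s)|\le C(1+|s|)^{-3}$.
\end{itemize}
This covers, for example, $f(r)=1-\exp(-r)$ with $J=1$ or $J(r)=1-r$.

\begin{theorem}[The endpoint fails for fixed data]\label{thmsharp}
Assume (A) and (B), let $\partial D_s$ be smooth, and let $T>0$. There are $v_0\in C_c^\infty(D_s;\R^d)$ and $c>0$ with the following property. For every $\tau>0$ there exist
\begin{itemize}
\item a bounded, piecewise constant $u_0\in L_0^2\cap SBV(D;\R^d)$ with $\Ha(J_{u_0})<\infty$,
\item a body force $b$ with $\|b\|_*<\tau$,
\item horizons $\ep_k\to0$ and sets $E_k\subset D_s$ with $|E_k|\to0$,
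\end{itemize}
such that the solutions of \eqref{motion} with the data $(u_0,v_0,b)$ satisfy, for every $t\in[T/2,T]$:
\begin{enumerate}
\item[(a)] $\int_{E_k}|u^{\ep_k}(t)|^2\,dx\ge c$ for all $k$;
\item[(b)] no $L^1$ limit point of $u^{\ep_k}(t)$ belongs to $BD(D)$.
\end{enumerate}
The horizons may be taken from any prescribed sequence tending to zero.
\end{theorem}

By (a), no subsequence of $u^{\ep_k}$ converges in $C([0,T];L^2)$, or even in $L^2((0,T)\times D)$. In particular the $L^\infty$ hypothesis does not follow from the boundedness of the initial data. The constant $c$ does not depend on the size of the force. The force triggers the concentration, and the initial velocity supplies its energy.

\section{Analysis and proofs}\label{sec5}

Sections \ref{ssslice}--\ref{sslimit} prove the theorems of Section \ref{sec3}. Sections \ref{ssprofile}--\ref{ssfinal} prove Theorem \ref{thmsharp}.

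\subsection{Slicing and the energy bound}\label{ssslice}

For a unit vector $e$ and $y\in e^\perp$ let $u^{e,y}(s)=u(y+se)\cdot e$. For a piecewise $H^1$ function $v$ on $\R$ with finitely many jumps let
\[
MS(v)=f'(0)\int|v'|^2\,ds+f_\infty\#J_v ,
\]
and let $MS(v)=\infty$ otherwise. We use two known results.

First, suppose that $\int_{e^\perp}MS(u^{e,y})\,dy<\infty$ for all the directions $e_i$ and $(e_i+e_j)/\sqrt2$, $i<j$, formed from some orthonormal basis. Then $u\in GSBD^2(D)$ \cite[Proposition 2]{CC}; see also \cite[Theorem 3.1]{ADKT}. Such a basis exists whenever the integral is finite for almost every $e$.

Second, let $u\in GSBD(D)$. Then for almost every $e$, almost every slice is in $SBV_{loc}$, its derivative is the restriction of $\E u\,e\cdot e$ to the line, and $\int_{e^\perp}\#J_{u^{e,y}}\,dy=\int_{J_u}|e\cdot n_u|\,d\Ha$, where $n_u$ is the normal to $J_u$ \cite[Theorems 8.1 and 9.1]{DalMaso}.

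For symmetric matrices $A,A'$ we have
\begin{equation}\label{moments}
\frac{f'(0)}{\omega_d}\int_{B_1}|\xi|J\,(Ae\cdot e)(A'e\cdot e)\,d\xi=2\mu A:A'+\lambda\tr A\tr A' .
\end{equation}
Also $f_\infty\omega_d^{-1}\int_{B_1}J|\xi\cdot n|\,d\xi=\mathcal G_c$ for unit vectors $n$. Together these facts give, for every $u\in L_0^2$,
\begin{equation}\label{slice}
LEFM(u)=\frac1{\omega_d}\int_{B_1}|\xi|J\int_{e^\perp}MS(u^{e,y})\,dy\,d\xi .
\end{equation}
The energy $PD^\ep(u)$ is given by the same formula with $MS(v)$ replaced by
\[
\frac1h\int f\big(|v(s+h)-v(s)|^2/h\big)\,ds,\qquad h=\ep|\xi| .
\]
The integrand is at most $f'(0)\int_s^{s+h}|v'|^2$ if $v$ has no jump in $(s,s+h)$, and at most $f_\infty$ otherwise. Hence $PD^\ep\le LEFM$. With \eqref{balance} and Gronwall's inequality this gives, for finite energy data,
\begin{equation}\label{bound}
\sup_{\ep}\,\sup_{0\le t\le T}\big(\|u^\ep(t)\|+\|u^\ep_t(t)\|+PD^\ep(u^\ep(t))\big)<\infty .
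\end{equation}

\subsection{Compactness}

The next proof combines Gobbino's chaining of bonds \cite{Gobbino} with averaging against a matrix valued kernel, a device from linear peridynamics \cite{DMT}.

\begin{lemma}[Compactness]\label{compact}
If $\ep_k\to0$, $u_k\in L_0^2$ and $\|u_k\|+PD^{\ep_k}(u_k)\le C$, then $(u_k)$ is relatively compact in $L^1$.
\end{lemma}

\begin{proof}
We drop the index $k$. Let $\mathcal N$ be the set of pairs $(x,\xi)$ with $\ep|\xi|S^2>1$. By \eqref{concave},
\[
\iint_{\mathcal N}J\,d\xi\,dx\le C\ep,\qquad \iint_{\mathcal N^c}|\xi|JS^2\,d\xi\,dx\le C .
\]
Since $S$ has bounded support, $\iint_{\mathcal N^c}J\,|(u(x+\ep\xi)-u(x))\cdot e|\le C\ep$.

Let $\delta=n\ep\le1$ with $n$ an integer. The set of $(x,\xi)$ such that $(x+i\ep\xi,\xi)\in\mathcal N$ for some $0\le i<n$ has $J$-weighted measure at most $C\delta$. On this set we use the Cauchy--Schwarz inequality and the bound on $\|u\|$. Off it we add up the $n$ increments. The result is
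\[
\iint J\,|(u(x+\delta\xi)-u(x))\cdot e|\,d\xi\,dx\le C\sqrt\delta .
\]
Let $\Theta(\xi)=c_JJ(|\xi|)\,e\otimes e$ on $B_1$, with $c_J$ chosen so that $\int\Theta=I$, and let $\Theta_\delta=\delta^{-d}\Theta(\cdot/\delta)$. The last estimate gives $\|\Theta_\delta*u-u\|_{L^1}\le C\sqrt\delta$.

Fix $\delta_0\le1$. For large $k$ choose a multiple $\delta_k$ of $\ep_k$ in $[\delta_0/2,\delta_0]$. The kernels $\Theta_{\delta_k}$ lie in a compact subset of $L^1$. So $(\Theta_{\delta_k}*u_k)$ is relatively compact in $L^1$, by the Kolmogorov--Riesz theorem. As $\delta_0$ is arbitrary, $(u_k)$ is totally bounded.
\end{proof}

\subsection{Limits of the energy and of the force}

The following lemma replaces the three hypotheses on the crack set. Its first assertion is of the kind proved in \cite{GobbinoMora,ADKT}. We include the proof because the second assertion uses the same argument.

\begin{lemma}[Convergence of the force]\label{force}
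Let $\ep_k\to0$, $u_k,u\in L_0^2$, $u_k\to u$ in $L^1$ and $PD^{\ep_k}(u_k)\le C$. Then $LEFM(u)\le\liminf_k PD^{\ep_k}(u_k)$. For $\phi\in C_c^\infty(D_s;\R^d)$,
\[
\langle\cL^{\ep_k}u_k,\phi\rangle\to-\int_D\sigma(u):\E\phi\,dx,\qquad |\langle\cL^{\ep_k}u_k,\phi\rangle|\le C'\|\nabla\phi\|_\infty,
\]
where $C'$ depends on the sequence only through $C$.
\end{lemma}

\begin{proof}
It suffices to prove the limit statements along a subsequence of any given subsequence. Write $\ep=\ep_k$ and $q=\ep|\xi|S^2$. Call a bond \emph{small} if $q\le\ep^{1/2}$, \emph{large} if $q>\ep^{-1/2}$, and \emph{medium} otherwise. Let $S_k^\flat$ equal $S$ on small bonds and $0$ on the others. It is bounded in $L^2(\nu)$, where $d\nu=\omega_d^{-1}|\xi|J\,d\xi\,dx$.

\emph{Chains.} Let $\omega=(\xi,y,\vartheta)$, with $\vartheta\in(0,1)$ and $y\in e^\perp$ in a fixed large ball. Give these parameters the finite measure $dm=\omega_d^{-1}|\xi|J\,d\vartheta\,dy\,d\xi$. Put $h=\ep|\xi|$ and $s_i=h(i+\vartheta)$. Let $v_k$ be the step function equal to $u_k^{e,y}(s_i)$ on $[s_i,s_{i+1})$, and let $\Delta_i=v_k(s_{i+1})-v_k(s_i)$. Set $F_k(\omega)=\sum_if(\Delta_i^2/h)$. By Fubini's theorem $\int F_k\,dm=PD^\ep(u_k)$, and
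\[
\int\|v_k-u^{e,y}\|_{L^1(\R)}\,dm\le C\Big(\|u_k-u\|_{L^1}+\sup_{|z|\le\ep}\|u(\cdot+z)-u\|_{L^1}\Big)\to0 .
\]
Pass to a subsequence such that $v_k\to u^{e,y}$ in $L^1(\R)$ for almost every $\omega$, and fix such an $\omega$.

Let $\zeta_k=\Delta_i/h$ on $[s_i,s_{i+1})$ if the $i$-th bond is small, and $\zeta_k=0$ there otherwise. Let $N_k$ be the number of large bonds in the chain. Then
\begin{equation}\label{chain}
F_k\ge\frac{f(\ep^{1/2})}{\ep^{1/2}}\int\zeta_k^2\,ds+f(\ep^{-1/2})N_k .
\end{equation}
A medium bond has $|\Delta_i|\le\sqrt{\ep q}\le\ep^{1/4}\min(q,1)$, and a small bond has $|\Delta_i|\le\ep^{3/4}$. Therefore $v_k(s)-\int_{-\infty}^s\zeta_k$ is uniformly within $\ep^{1/4}F_k/f(1)+\ep^{3/4}$ of a step function with at most $N_k$ jumps.

Consider any subsequence on which $F_k(\omega)$ is bounded. Extracting again, we may assume that $\zeta_k\rightharpoonup\zeta$ in $L^2$ and that $N_k=N$ is constant. Then $u^{e,y}(s)-\int_{-\infty}^s\zeta$ is a step function with at most $N$ jumps. Hence $\zeta=(u^{e,y})'$, and \eqref{chain} gives $MS(u^{e,y})\le\liminf_kF_k(\omega)$. Fatou's lemma and \eqref{slice} prove the first assertion.

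\emph{The strain.} For $\varphi(x,\xi)$ continuous with compact support let
\[
\Phi_k(\omega)=\int\big(\zeta_k-(u^{e,y})'\big)\varphi(y+se,\xi)\,ds .
\]
We have just shown that $\Phi_k1_{\{F_k\le M\}}\to0$ almost everywhere, for each $M$. Also $\Phi_k$ is bounded in $L^2(m)$ and $m(F_k>M)\le C/M$. Thus $\int\Phi_k\,dm\to0$. Since
\[
\iint\zeta_k\,\varphi\,ds\,dm=\int S_k^\flat(x,\xi)\int_0^1\varphi(x+\vartheta\ep\xi,\xi)\,d\vartheta\,d\nu ,
\]
we conclude that $S_k^\flat\rightharpoonup\E u\,e\cdot e$ in $L^2(\nu)$.

\emph{The force.} On small bonds $|f'(q)-f'(0)|\le C\ep^{1/2}$. On all other bonds \eqref{concave} gives
\[
|\xi|f'(q)|S|\le\frac{|\xi|f(q)}{\sqrt{\ep|\xi|q}}\le\ep^{-3/4}f(q).
\]
Hence $\|f'(q)S-f'(0)S_k^\flat\|_{L^1(\nu)}\le C\ep^{1/4}$. Finally
\[
\langle\cL^\ep u_k,\phi\rangle=-2\int f'(q)\,S\,S^\ep_\phi\,d\nu ,
\]
where $|S^\ep_\phi|\le\|\nabla\phi\|_\infty$ and $S_\phi^\ep\to\E\phi\,e\cdot e$ uniformly. The remaining assertions follow from \eqref{moments} and \eqref{stress}.
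\end{proof}

\subsection{Passage to the limit in the evolution}\label{sslimit}

\begin{proof}[Proof of Theorems \ref{thmconv}, \ref{thmenergy} and \ref{thmwave}]
By \eqref{bound} the maps $u^{\ep_k}:[0,T]\to L_0^2$ are uniformly bounded and uniformly Lipschitz. Lemma \ref{compact} and the Arzel\`a--Ascoli theorem give a subsequence that converges in $C([0,T];L^1)$ to some $u^0$. The $L^2$ bound yields convergence in $C([0,T];L^p)$ for $p<2$ and weak convergence in $L^2$ at each time.

Lemma \ref{force} applies at each time. Test \eqref{motion} with $\phi\in C_c^\infty(D_s;\R^d)$ and integrate over $(0,t)$. By dominated convergence, $\rho\langle u_t^{\ep_k}(t)-v_0,\phi\rangle$ tends to the right side of \eqref{wave}. So $u_t^{\ep_k}(t)$ converges weakly in $L^2$ for every $t$, and the limit $v(t)$ is weakly continuous. Since $u^0(t)=u_0+\int_0^tv$, we have $v=u_t^0$. This proves Theorems \ref{thmconv} and \ref{thmwave}.

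The work term in \eqref{balance} converges, again by dominated convergence. Using $PD^\ep(u_0)\le LEFM(u_0)$, Lemma \ref{force} and the weak convergence of the velocity, we find
\[
0\le\limsup_k\frac\rho2\|u_t^{\ep_k}(t)-u_t^0(t)\|^2=\limsup_k\frac\rho2\|u_t^{\ep_k}(t)\|^2-\frac\rho2\|u_t^0(t)\|^2\le\mathcal D(t).
\]
Take square roots, integrate in time and apply the reverse Fatou lemma to obtain \eqref{defect}.
\end{proof}

\subsection{A boundary layer profile}\label{ssprofile}

From now on we assume (B). Dividing $J$ and $b$ by $\rho$, we take $\rho=1$. Set $\tilde J(\xi)=4f'(0)\omega_d^{-1}J(|\xi|)$ on $B_1$ and $\tilde J=0$ elsewhere. Because $J$ has bounded variation, it has a positive lower bound on some interval $[\rho_1,\rho_2]\subset(0,1)$.

A point near a free surface has fewer neighbors than an interior point, and a smooth traction free field leaves an unbalanced force there. We first find the profile that corrects this. For a unit vector $n$ write $\xi_n=\xi\cdot n$ and $e_n=e\cdot n$, and define
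\[
K(\zeta)=\int_{\xi_n=\zeta}\tilde J\,\frac{e_n^2}{|\xi|}\,d\Ha,\qquad
H(z)=\int_{\xi_n>z}\tilde J\Big(\frac{3(1-e_n^2)}{2(d-1)}-\frac{e_n^2}2\Big)e_n\,d\xi\quad(z\ge0).
\]
Let $A$ be symmetric with $2An+(\tr A)n=0$, which is the traction free condition when $\lambda=\mu$. Rotational symmetry about $n$ and oddness in $\xi$ give
\begin{equation}\label{layer}
\int_{\xi_n>-z}\tilde J\,(Ae\cdot e)\,e\,d\xi=(\tr A)\,H(z)\,n .
\end{equation}
The function $H$ is Lipschitz and vanishes for $z\ge1$. Also $\int_0^\infty H=0$, because the spherical means of $e_n^4$ and $e_n^2(1-e_n^2)$ are in the ratio $3:(d-1)$.

The kernel $K\ge0$ is even, vanishes outside $[-1,1]$, and is positive for $0<|\zeta|<\rho_1$. It has bounded variation. Indeed, $J$ is a superposition of the functions $1_{[0,r]}$ with respect to a finite signed measure. For $1_{[0,r]}$ the kernel is a fixed multiple of $r^{d-2}K_1(\zeta/r)$, where $K_1=\sqrt{1-\zeta^2}$ if $d=2$ and $K_1=|\zeta|(1-|\zeta|)$ if $d=3$.

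\begin{lemma}[Boundary layer]\label{profile}
There is a bounded Lipschitz function $U$ on $[0,\infty)$, with $U$ and $U'$ tending to zero at infinity, such that
\begin{equation}\label{Ueq}
\int_0^\infty K(z'-z)\big(U(z')-U(z)\big)\,dz'=-H(z),\qquad z\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_I(U)=\int_I\int_IK(z-z')|U(z)-U(z')|^2\,dz\,dz'$. On an interval $I$ of length $3$, the operator of this form is a multiplication operator with a positive lower bound minus a compact operator. Its null space consists of the constants. Hence $\|U-U_I\|_{L^2(I)}^2\le CQ_I(U)$, where $U_I$ is the mean.

Since $H$ has mean zero, the functional $\frac14Q_{(0,\infty)}(U)-\int HU$ has a minimizer in $L^2_{loc}$, unique up to constants. It satisfies \eqref{Ueq}, that is,
\begin{equation}\label{Uav}
U(z)\int_0^\infty K(z'-z)\,dz'=\int_0^\infty K(z'-z)U(z')\,dz'+H(z).
\end{equation}
So $U$ is continuous. For $a\ge1$ its oscillation on $[a,a+1]$ is at most $CQ_{[a-1,a+2]}(U)^{1/2}$, which tends to zero as $a\to\infty$. Truncating $U$ on $[a+1,\infty)$ to its range on $[a,a+1]$ does not increase the functional. By uniqueness, $U$ stays in that range on $[a+1,\infty)$. Thus $U$ has a limit at infinity, and we subtract it. The claims about $U'$ follow from \eqref{Uav}, since $K$ has bounded variation.
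\end{proof}

\subsection{Cohesive evolutions that follow an elastic motion}

Let $\Sigma\subset\overline{D_s}$ be a finite union of disjoint, compact, connected, smooth hypersurfaces without boundary, with $\partial D_s\subset\Sigma$. We call the components of $D_s\setminus\Sigma$ \emph{pieces}. Let $u_0\in L_0^2$ be a constant multiple of $e_1$ on each piece. Let $v_0\in C_c^\infty(D_s\setminus\Sigma;\R^d)$ and $b\in C_c^\infty((0,T)\times D_s;\R^d)$.

The \emph{free motion} $\bar u$ is the solution, in each piece $P$, of
\[
\bar u_{tt}=\dv\sigma(\bar u)+b\ \text{ in }P,\qquad\sigma(\bar u)n=0\ \text{ on }\partial P,\qquad\bar u(0)=u_0,\quad\bar u_t(0)=v_0 .
\]
We set $\bar u=0$ outside $D_s$. All compatibility conditions hold, so $\bar u$ is smooth on each $[0,T]\times\overline P$. Let $\Sigma_0$ be the union of the components of $\Sigma$ across which $u_0$ does not jump. These are the cuts that the force has to make.

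\begin{proposition}[The cost of a cut]\label{follow}
There is $C_0$, depending only on $d$, $f$ and $J$, with the following property. For every $\eta>0$ and all sufficiently small $\ep$ there is a force $b^\ep$ such that the cohesive evolution $u^\ep$ with data $(u_0,v_0,b^\ep)$ satisfies
\[
\|b^\ep-b\|_*<C_0\Ha(\Sigma_0)^{1/2}+\eta,\qquad\max_{0\le t\le T}\|u^\ep(t)-\bar u(t)\|_{L^1}<\eta .
\]
\end{proposition}

\begin{proof}
We construct $u^\ep$ and define $b^\ep=u^\ep_{tt}-\cL^\ep u^\ep$ on $D_s$. Constants $C_0$ depend only on $d,f,J$. Constants $C,c$ and the terms $O(\cdot)$ may depend on the data and on the choices in Step 1, but not on $\ep$ or $t$. It suffices to prove the estimates with $C_0\eta$ in place of $\eta$.

\medskip
\emph{Step 1. The places where the crack faces meet.}
On $\Sigma\setminus\Sigma_0$ the jump $[\bar u]$ is nonzero for $t$ in some interval $[0,t_0]$. Add $\chi(t)c_P$ to $\bar u$ in each piece $P$. Here $c_P\in\R^d$, and $\chi$ is smooth, zero near $0$ and equal to $1$ for $t\ge t_0$. The jump is a smooth map from the $d$-dimensional manifold $[0,T]\times(\Sigma\setminus\Sigma_0)$ to $\R^d$. By Sard's theorem, it has finitely many zeros for almost every small choice of the $c_P$. We take them so small that $\bar u$ changes by less than $\eta$ in $C([0,T];L^1)$ and $b$ changes by less than $\eta$ in $\|\cdot\|_*$. We keep the names $\bar u$ and $b$.

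Choose $\theta\in C^\infty(\Sigma;[0,2])$ equal to $2$ on $\Sigma_0$ and near the spatial positions of these zeros, with
\[
\alpha:=\Ha(\supp\theta)\le\Ha(\Sigma_0)+\eta^2 .
\]
Then $|[\bar u]|\ge c$ on $[0,T]\times\{\theta\le1\}$. Orient $\Sigma$ by a unit normal $n_\Sigma$ that points into $D_s$ along $\partial D_s$. Define the \emph{shell}
\[
Z=\{x'+sn_\Sigma(x'):\ x'\in\Sigma,\ 0<s<\ep\theta(x')\}.
\]
Put $P^\ep=P\setminus\overline Z$ and $\Omega^\ep=\bigcup_PP^\ep$. The sets $P^\ep$, $Z$ and $\R^d\setminus D_s$ are called \emph{regions}. A bond can join two different regions other than $Z$ only near points where $\theta<1$.

On the shell we prescribe
\[
u^{(1)}=u_0+\sqrt\ep\,\psi(t/\ep)\,e_2,\qquad\psi(s)=\sqrt{1+s^2}-1 .
\]
The shell is thus thrown off at a speed of order $\ep^{-1/2}$. Bonds within it have zero strain. Since $\int_0^\infty|\psi''|=1$,
\begin{equation}\label{accel}
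\|u^{(1)}_{tt}1_Z\|_*\le\ep^{-1/2}|Z|^{1/2}\le C_0\sqrt\alpha+o(1).
\end{equation}

\medskip
\emph{Step 2. Bonds within a piece.}
For $x\in P$ near $\partial P$ let $x'$ be the nearest boundary point and $n$ the inner normal at $x'$. Let $z(x)=|x-x'|/\ep-\theta(x')$, where the term $\theta$ is omitted on the side of $\Sigma$ opposite to the shell. Then $P^\ep$ is locally $\{z>0\}$, and
\[
z(x+\ep\xi)=z(x)+\xi_n+O(\ep|\xi|).
\]
Let $\beta(t,x)$ be $\tr\E\bar u(t,x')$ times a fixed cutoff function equal to $1$ near $\partial P$. On $P^\ep$ define
\[
u^{(1)}=\bar u+w_1,\qquad w_1=\ep\,\beta\,U(z)\,n ,
\]
and let $u^{(1)}=0$ outside $D_s$. On each $P^\ep$ the field $u^{(1)}$ is Lipschitz in $x$ and has two bounded time derivatives, uniformly in $\ep$. Both $w_1$ and $\partial_tw_1$ vanish at $t=0$, and $\partial_t^2w_1=O(\ep)$.

For $x\in P^\ep$ let $\cL_{int}$ be the part of $\cL^\ep$ due to bonds that end in $P^\ep$. Its linearization is
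\[
\cL_0v(x)=\frac1\ep\int_{x+\ep\xi\in P^\ep}\tilde J\,S_v^\ep\,e\,d\xi .
\]
The domain of integration differs from $B_1\cap\{\xi_n>-z\}$ by a set of measure $O(\ep)$. Taylor's formula and \eqref{layer} give $\cL_0\bar u=\ep^{-1}\beta H(z)n+O(1)$. Next,
\[
S^\ep_{w_1}=\beta\,e_n\,\frac{U(z+\xi_n)-U(z)}{|\xi|}+O\Big(\ep\sup_{|z'-z|\le2}\big(|U(z')|+|U'(z')|\big)\Big),
\]
where $U$ is extended by $U(0)$ to negative arguments. So \eqref{Ueq} gives $\cL_0w_1=-\ep^{-1}\beta H(z)n+O(1)$. The strains are bounded, hence $f'(\ep|\xi|S^2)S-f'(0)S=O(\ep)$. It follows that $\cL_{int}u^{(1)}$ is uniformly bounded.

At a fixed point of $P$ we have $z\to\infty$ as $\ep\to0$. There $\cL_0\bar u\to\dv\sigma(\bar u)$ by \eqref{moments}, and $\cL_0w_1\to0$. The nonlinear part tends to a multiple of $\int|\xi|J(\E\bar u\,e\cdot e)^3e\,d\xi$, which is zero by oddness. By dominated convergence,
\begin{equation}\label{interior}
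\big\|\big(u^{(1)}_{tt}-\cL_{int}u^{(1)}-b\big)1_{\Omega^\ep}\big\|_*\to0 .
\end{equation}

\medskip
\emph{Step 3. Bonds between regions.}
Cover $\R^d$ by balls $B$ of radius $\ep$ whose doubles have bounded overlap. Fix $t$, a ball $B$, and two different regions $X,Y$ joined by a bond that starts in $X\cap B$. There are $W\ge0$ and a unit vector $a$ such that
\[
u^{(1)}(t,y)-u^{(1)}(t,x)=\sqrt\ep\,Wa+O(\ep)\qquad(x\in X\cap B,\ y\in Y\cap2B).
\]
If neither region is $Z$, then $W\ge c\,\ep^{-1/2}$ by Step 1. If one of them is $Z$, then $1+W\ge\frac12(1+t/\ep)$ for small $\ep$. Indeed, $u^{(1)}\cdot e_2$ equals $\sqrt\ep\,\psi(t/\ep)$ on $Z$ and is $O(t)$ elsewhere.

The force exerted by $Y$ at $x\in X\cap B$ is
\begin{equation}\label{FY}
F(x)=\frac4{\omega_d\,\ep^{3/2}}\int_{B_1}1_Y(x+\ep\xi)\frac{J}{\sqrt{|\xi|}}\;g\Big(\frac{Wa\cdot e+\varsigma}{\sqrt{|\xi|}}\Big)e\,d\xi,\qquad\varsigma=O(\sqrt\ep).
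\end{equation}
By (B), the values of $g$, $g'$ and $g''$ at such arguments are bounded by $C_0(1+W|a\cdot e|)^{-3}$. Moreover $|\xi|^{-3/2}$ is integrable on $B_1$, and
\begin{equation}\label{angle}
\int_{S^{d-1}}\frac{|a\cdot e|^j}{(1+W|a\cdot e|)^3}\,de\le\frac{C_0}{(1+W)^{1+j}},\qquad j=0,1 .
\end{equation}
Let $F^0$ be the integral \eqref{FY} with $\varsigma=0$. Then
\begin{equation}\label{Fsup}
|F-F^0|\le\frac{C\ep^{-1}}{1+W},\qquad|F^0|\le\frac{C_0\ep^{-3/2}}{1+W}.
\end{equation}
We gain another power of $W$ by cancellation. Let $\xi^*=\xi-2(\xi\cdot a)a$ and $e^*=\xi^*/|\xi|$. Since $g$ is odd, we may replace $1_Y(x+\ep\xi)e$ in $F^0$ by
\[
\tfrac12\big(1_Y(x+\ep\xi)\,e-1_Y(x+\ep\xi^*)\,e^*\big).
\]
For small $\ep$ the set $\partial Y\cap2B$ lies in two nearly flat graphs, so its area is at most $C_0\ep^{d-1}$. The mean over $x\in B$ of the modulus of the last expression is therefore at most $C_0|a\cdot e|$. With \eqref{angle} and \eqref{Fsup} we get
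\begin{equation}\label{Fmean}
\frac1{|B|}\int_B|F^0|\le\frac{C_0\ep^{-3/2}}{(1+W)^2},\qquad\Big(\frac1{|B|}\int_B|F^0|^2\Big)^{1/2}\le\frac{C_0\ep^{-3/2}}{(1+W)^{3/2}} .
\end{equation}

Let $F_{sh}$ be the force on $D_s$ due to all bonds with exactly one end in $Z$. Its support meets at most $C_0(\alpha+o(1))\ep^{1-d}$ of the balls. Hence
\[
\|F_{sh}(t)\|\le\frac{C_0(\sqrt\alpha+o(1))}{\ep\,(1+t/\ep)^{3/2}}+\frac{C}{\sqrt\ep\,(1+t/\ep)},
\]
and so
\begin{equation}\label{shell}
\|F_{sh}\|_*\le C_0\sqrt\alpha+o(1).
\end{equation}

Let $r$ be the force on $\Omega^\ep$ due to the remaining bonds between regions. It is supported within distance $\ep$ of $\Sigma$. Using $W\ge c\,\ep^{-1/2}$ in \eqref{Fsup} and \eqref{Fmean}, and differentiating \eqref{FY} in time, we find
\begin{equation}\label{rest}
|\partial_t^jr|\le C\ep^{-1-j/2}\quad(j=0,1,2),\qquad\frac1{|B|}\int_B|r|\le C\ep^{-1/2},\qquad\|r(t)\|\le C\ep^{-1/4}.
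\end{equation}
This force is not small in $L^2$. We absorb it by a second corrector.

\medskip
\emph{Step 4. Absorbing the force across the open crack.}
Let $r_0=\chi_0(t/\sqrt\ep)\,r$, where $\chi_0$ is smooth, zero on $[0,1]$ and equal to $1$ on $[2,\infty)$. Then $\|r-r_0\|_*\le C\ep^{1/4}$ and $\|\partial_t^2r_0(t)\|\le C\ep^{-3/2}$.

On $L^2(\Omega^\ep;\R^d)$ the operator $\mathcal A=-\ep^2\cL_0$ is self-adjoint, with
\[
\langle\mathcal Av,v\rangle=\frac12\sum_P\iint_{x,\,x+\ep\xi\in P^\ep}\frac{\tilde J}{|\xi|}\,\big|(v(x+\ep\xi)-v(x))\cdot e\big|^2\,d\xi\,dx .
\]
Thus $0\le\mathcal A\le\Lambda$, with $\Lambda$ independent of $\ep$. Write $\mathcal A=M-\mathcal K$, where $M$ is multiplication by the matrix
\[
M(x)=\int_{x+\ep\xi\in P^\ep}\tilde J\,|\xi|^{-1}e\otimes e\,d\xi .
\]
Here $M(x)\ge cI$, because the domain contains a half ball up to measure $O(\ep)$. Also $|\mathcal Kv|\le Ck_\ep*|v|$, where $k(\xi)=|\xi|^{-1}1_{B_1}(\xi)$ and $k_\ep=\ep^{-d}k(\cdot/\ep)$. The operators $M^{-1}$, $\mathcal K$ and $\mathcal A$ are uniformly bounded on $L^2$ and on $L^\infty$.

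Set $r_1=\mathcal KM^{-1}r_0$ and $r_2=\mathcal KM^{-1}r_1$. Then $r_2$ is supported in the layer $L=\{x\in\Omega^\ep:\dist(x,\Sigma)<3\ep\}$. Since $k\in L^{4/3}$, we have $k*k\in L^2$. The second bound in \eqref{rest} then gives $\|r_2\|^2_{L^2(B)}\le C\ep^{d-1}$ for each ball. Summing over the balls, $\|r_2(t)\|\le C$.

We need a trace inequality. For each integer $m\ge1$, all small $\ep$ and all $v$,
\begin{equation}\label{trace}
\|v\|_{L^2(L)}^2\le C\big(m\langle\mathcal Av,v\rangle+m^{-1}\|v\|^2\big),
\end{equation}
with $C$ independent of $m$. To see this, take $x\in L$ and $\xi$ with $\rho_1\le|\xi|\le\rho_2$ and $e_n\ge1/2$. The points $x_i=x+i\ep\xi$, $0\le i\le m$, lie in the same $P^\ep$, and $z$ increases by at least $\rho_1/4$ at each step. Furthermore
\[
|v(x)\cdot e|^2\le2m\sum_{i<m}\big|(v(x_{i+1})-v(x_i))\cdot e\big|^2+\frac2m\sum_{i<m}|v(x_i)|^2 .
\]
Integrate over these $x$ and $\xi$. The left side dominates $c\|v\|^2_{L^2(L)}$. On the right, a given pair $(x_i,\xi)$ arises from at most $1+12/\rho_1$ values of $i$, since $0<z<3$ on $L$. This proves \eqref{trace}.

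Let $\mathcal R=I-\mathcal A/\Lambda$ and define
\[
w_2=\ep^2\Big(M^{-1}(r_0+r_1)+\Lambda^{-1}\sum_{j=0}^{m^2-1}\mathcal R^jr_2\Big)\ \text{ on }\Omega^\ep,\qquad w_2=0\ \text{ elsewhere.}
\]
Then $\cL_0w_2+r_0=\mathcal R^{m^2}r_2$. By the spectral theorem, $v=\mathcal R^{2m^2}r_2$ satisfies $\|v\|\le C$ and $\langle\mathcal Av,v\rangle\le Cm^{-2}$. So \eqref{trace} gives
\[
\|\mathcal R^{m^2}r_2\|^2=\langle r_2,v\rangle\le C\|v\|_{L^2(L)}\le Cm^{-1/2}.
\]
Fix $m$ so large that, for all small $\ep$,
\begin{equation}\label{absorb}
\|\cL_0w_2+r\|_*\le\eta .
\end{equation}
From now on $C$ may depend on $m$. The corrector vanishes for $t\le\sqrt\ep$, and
\begin{equation}\label{w2}
|w_2|\le C\ep,\qquad\|w_2(t)\|\le C\ep^{7/4},\qquad\|\partial_t^2w_2(t)\|\le C\ep^{1/2}.
\end{equation}

\medskip
\emph{Step 5. The nonlinear remainder.}
Put $u^\ep=u^{(1)}+w_2$. It has the initial data $(u_0,v_0)$. We claim that
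\begin{equation}\label{remainder}
\|\cL^\ep u^\ep-\cL^\ep u^{(1)}-\cL_0w_2\|_{L^2(D_s)}\le C\ep^{1/4},
\end{equation}
where $\cL_0w_2=0$ on $Z$. We may assume $t\ge\sqrt\ep$. Let $\delta(x,\xi)=|w_2(x)|+|w_2(x+\ep\xi)|$. Adding $w_2$ changes the argument of $g$ by at most $\delta/\sqrt{\ep|\xi|}$.

For a bond within $P^\ep$ the argument stays $O(\sqrt{\ep/|\xi|})$, and $|g'(s)-g'(0)|\le C|s|$. These bonds contribute at most $C\ep^{-3/2}\int|\xi|^{-3/2}\delta\,d\xi$ to the remainder at $x$.

For a bond between regions, the form \eqref{FY} persists because $|w_2|\le C\ep$. These bonds contribute at most
\[
C\ep^{-2}\int|\xi|^{-1}(1+W|a\cdot e|)^{-3}\,\delta\,d\xi ,
\]
and now $1+W\ge c\,\ep^{-1/2}$ in all cases. By Minkowski's inequality and \eqref{angle}, each of the two contributions has $L^2(B)$ norm at most $C\ep^{-3/2}\|w_2\|_{L^2(2B)}$. Summing over the balls and using \eqref{w2} proves \eqref{remainder}.

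Add \eqref{accel}, \eqref{interior}, \eqref{shell}, \eqref{absorb}, \eqref{w2} and \eqref{remainder}, and note that $\|b1_Z\|_*\to0$. This gives $\|b^\ep-b\|_*\le C_0\sqrt\alpha+\eta+o(1)$. Finally $u^\ep-\bar u$ is $O(\ep)$ off $Z$, and it is $O(\ep^{-1/2})$ on $Z$, whose volume is $O(\ep)$. So it tends to zero in $C([0,T];L^1)$.
\end{proof}

\subsection{A linkage that concentrates the motion}\label{sslink}

This subsection uses only classical linear elasticity. Two bodies are separated except for a set of necks of zero area and positive capacity, as in the Neumann sieve \cite{Damlamian}. Each neck is then cut into a crank that turns relative translation into fast rotation, in the manner of an inerter \cite{Smith}.

Write $x=(x_1,x_2,x'')$, where $x''$ is absent if $d=2$. Fix a smooth convex domain $G$ with
\[
(-3,4)\times(0,3)\times(-1,2)^{d-2}\subset G\subset\{x_2>0\}\cap\{|x|<10\},
\]
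and let $\Gamma=\partial G$. Assume that $D_s\supset\{|x|<20\}$, and fix an open cube $Q\subset\{12<|x|<19\}$.

Let $\mathcal C\subset[0,1]$ be the Cantor set obtained by repeatedly removing middle fifths. Its $n$-th generation consists of $N=2^n$ intervals of length $\ell=(2/5)^n$. Define the compact set
\[
\mathcal Y=\big\{(s+p_1,p_2,x''):\ s\in\mathcal C,\ |p_1|\le|p_2|\le2,\ x''\in[0,1]^{d-2}\big\}.
\]
Then $\Ha(\mathcal Y\cap\Gamma)=0$.

Given $\gamma\in(0,1)$, fix $v_0=\chi e_2$ with $\chi\in C_c^\infty(G;[0,1])$ and $\|v_0-1_Ge_2\|\le\gamma$. By the Vitali covering theorem there is a countable family $\mathcal V$ of disjoint closed balls, centered on $\Gamma$ and disjoint from $\mathcal Y\cup\supp v_0$, that covers $\Ha$-almost all of $\Gamma$. We take the radii less than $1$ and so small that the spheres meet $\Gamma$ transversally and each ball of radius $r$ covers an area at least $cr^{d-1}$. The spheres then have finite total area.

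\begin{lemma}[Concentration in linear elasticity]\label{crank}
There are $\gamma$, $T_0$ and $C_0$, depending only on $G$, $d$ and $\mu$, such that the following holds for $T\ge2T_0$. Let $\mathcal B$ be a finite family of disjoint closed balls, each belonging to $\mathcal V$ or contained in $Q$, and let $\eta>0$. Then there is a smooth open set $V\Subset D_s\setminus(\supp v_0\cup\bigcup\mathcal B)$ with
\[
\Ha(\partial V)\le C_0\,\Ha\big(\Gamma\setminus{\textstyle\bigcup}\mathcal B\big)+\eta ,
\]
and a set $E\subset D_s$ with $|E|<\eta$, with this property. For $\Sigma=\partial D_s\cup\partial V\cup\bigcup_{B\in\mathcal B}\partial B$, every free motion with initial velocity $v_0$ and $\|b\|_*\le\gamma$ satisfies
\[
\|\bar u(t)-u_0\|_{L^2(E)}\ge\gamma t\qquad\text{for }T/2\le t\le T .
\]
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $G$, $d$ and $\mu$. The generation $n$ is taken large, depending on all the other quantities.

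\medskip
\emph{Step 1. The cranks.}
Set $h=\ell/N$ and $\delta=\sqrt N\ell^2$. As $n\to\infty$,
\[
N\ell=(4/5)^n\to0,\qquad\delta/\ell=(2\sqrt2/5)^n\to0,\qquad h/\delta=\big(5/(4\sqrt2)\big)^n\to0 .
\]
Let $c_1,\dots,c_N$ be the centers of the intervals of generation $n$. The $j$-th crank is the union of three rectangles:
\[
\begin{array}{lll}
\text{a block,}&|x_1-c_j|\le\ell/2,&|x_2|\le\ell/2;\\[2pt]
\text{an upper strut,}&|x_1-c_j-\delta|\le h/2,&\ell/2\le x_2\le\ell;\\[2pt]
\text{a lower strut,}&|x_1-c_j|\le h/2,&-\ell\le x_2\le-\ell/2 .
\end{array}
\]
If $d=3$ we take the product with $[0,1]$. Let $E$ be the union of the cranks, and let
\[
V_0=\{\dist(x,\Gamma)<\ell\}\setminus\big(E\cup{\textstyle\bigcup}\mathcal B\big).
\]
The cranks have total surface area $O(N\ell)$. Hence $|E|\to0$ and $\limsup_n\Ha(\partial V_0)\le2\Ha(\Gamma\setminus\bigcup\mathcal B)$.

Define a field $\phi$ on $\{\dist(x,\Gamma)\ge\ell\}\cup E$, with zero third component if $d=3$. On $\{\dist(x,\Gamma)\ge\ell\}$ let $\phi=1_Ge_2$. On the $j$-th block let $\phi$ be the infinitesimal rotation $\delta^{-1}(-x_2,\,x_1-c_j)$. On its upper strut let
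\[
\phi=\big(q(x_2),\ 1-(x_1-c_j-\delta)q'(x_2)\big),
\]
where $q$ is the cubic with $q(\ell/2)=-\ell/(2\delta)$, $q'(\ell/2)=-1/\delta$ and $q(\ell)=q'(\ell)=0$. On its lower strut let
\[
\phi=\big(-q(-x_2),\ -(x_1-c_j)q'(-x_2)\big).
\]
This field is continuous and piecewise smooth, and we extend it to a Lipschitz field on $\R^d$. On $E$ the only nonzero strain is $\E_{22}\phi$ in the struts, where $|\E_{22}\phi|\le Ch/(\delta\ell)$. Therefore
\begin{equation}\label{phi}
\|\E\phi\|^2_{L^2(E)}\le CN h\ell\,\frac{h^2}{\delta^2\ell^2}=C\frac{h^2}{\delta^2}\to0,\qquad\|\phi\|_{L^2(E)}^2\le C\frac{N\ell^4}{\delta^2}=C .
\end{equation}

The set $\partial V_0$ is a compact subset of finitely many smooth hypersurfaces, so its Minkowski content equals its area \cite[3.2.39]{Federer}. Mollify the indicator of $\{x\in V_0:\dist(x,\partial V_0)>2s\}$ at a small scale $s$. By the coarea formula and Sard's theorem, some superlevel set $V\Subset V_0$ is smooth and has $\Ha(\partial V)\le C\Ha(\partial V_0)$. The volume $|V_0\setminus V|$ is as small as we wish.

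Let $\Omega=D_s\setminus(\overline V\cup\bigcup\mathcal B)$, which is a union of pieces and contains $E$. Choose first $n$ large and then $s$ small. The balls cover a part of $G$ of volume at most $\gamma^2$, because they avoid $\supp v_0$. So we can arrange that $\phi=e_2$ on $\supp v_0$ and
\begin{equation}\label{phi2}
T\|\E\phi\|_{L^2(\Omega)}\le\gamma,\qquad\|1_\Omega\phi-1_Ge_2\|_{L^2(D\setminus E)}\le2\gamma .
\end{equation}

\medskip
\emph{Step 2. The bodies cannot separate unless the cranks turn.}
We construct a field $\Psi$, supported in $\Omega$, with $\|\Psi\|\le C$ and $\langle\Psi,1_Ge_2\rangle=1$, such that
\begin{equation}\label{stiff}
|\langle u,\Psi\rangle|\le C\|\E u\|_{L^2(\Omega)}+C\|u\|_{L^2(E)}\qquad\text{for all smooth }u\text{ on }\Omega .
\end{equation}
We argue for $d=2$. For $d=3$ one applies the same argument to $(u_1,u_2)$ on each plane $x''=\text{const}\in[0,1]$ and integrates in $x''$.

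Let $m_j^+$ and $m_j^-$ be the means of $u_2$ over the outer ends $x_2=\pm\ell$ of the two struts of the $j$-th crank. Along a strut, the mean of $u_2$ over a cross section changes by at most $\sqrt{\ell/h}$ times the $L^2$ norm of $\E u$ on the strut.

On the block let $R$ be the $L^2$ projection of $u$ onto the rigid motions. By the Korn and trace inequalities, the mean of $u-R$ over the inner end of either strut is at most $C\sqrt{\ell/h}\,\|\E u\|_{L^2(\text{block})}$. The means of $R_2$ over the two inner ends differ by at most $\delta|\nabla R|\le C\delta\ell^{-2}\|u\|_{L^2(\text{block})}$. Since $\sqrt{\ell/h}=\delta\ell^{-2}=\sqrt N$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{means}
\frac1N\sum_j|m_j^+-m_j^-|\le C\|\E u\|_{L^2(E)}+C\|u\|_{L^2(E)} .
\end{equation}

Let $\pi^\pm$ be the uniform probability measures on the upper and lower outer ends. The cones $\{p\pm y:|y_1|\le y_2\le2\}$, with $p\in\supp\pi^\pm$, lie within $C\ell$ of $\mathcal Y$ and at distance at least $\ell$ from $\Gamma$. So they lie in $\Omega$ for large $n$. Let $Y=(-1,1)\times(1,2)$, so that $\int_Yy\,dy=3e_2$. Integrate the identity
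\[
(u(p\pm y)-u(p))\cdot y=\pm\int_0^1\E u(p\pm sy)\,y\cdot y\,ds
\]
over $y\in Y$. This yields
\[
\Big|u_2(p)-\frac13\int_Yu(p\pm y)\cdot y\,dy\Big|\le C\int_{\Omega\cap\{|x-p|<3\}}\frac{|\E u(x)|}{|x-p|}\,dx .
\]
After integration against $\pi^\pm$, the right side is at most
\[
C\|\E u\|_{L^2(\Omega)}\Big(\iint\big(1+\big|\log|p-p'|\big|\big)\,d\pi^\pm\,d\pi^\pm\Big)^{1/2}.
\]
The double integral is bounded independently of $n$. Pairs of points on the same strut contribute $O(N^{-1}\log(1/h))$. Pairs whose intervals first separate at generation $i$ have mass $2^{-i}$ and distance at least $\frac15(2/5)^{i-1}$. Now define $\Psi$ by
\[
\langle u,\Psi\rangle=\frac13\iint_Yu(p+y)\cdot y\,dy\,d\pi^+(p)-\frac13\iint_Yu(p-y)\cdot y\,dy\,d\pi^-(p).
\]
It has the stated properties, and \eqref{stiff} follows from \eqref{means}.

\medskip
\emph{Step 3. Momentum and energy.}
Fix $t\in[T/2,T]$ and let $z=1_\Omega(\bar u(t)-u_0)/t$. The energy estimate for the free motion gives
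\[
\|z\|\le|G|^{1/2}+\gamma,\qquad\|\E\bar u(s)\|_{L^2(\Omega)}\le C\quad(0\le s\le T).
\]
Test the equation on $\Omega$ with $\phi$ and integrate twice in time. By \eqref{phi} and \eqref{phi2},
\[
\langle z,\phi\rangle\ge\langle v_0,e_2\rangle-C\gamma\ge|G|-C\gamma .
\]
Suppose that $\|z\|_{L^2(E)}<\gamma$. Then \eqref{phi} and \eqref{phi2} give $\langle z,1_Ge_2\rangle\ge|G|-C\gamma$. Combined with the bound on $\|z\|$, this implies $\|z-1_Ge_2\|^2\le C\gamma$. Applying \eqref{stiff} to $z$ we obtain
\[
1-C\sqrt\gamma\le\langle z,\Psi\rangle\le C/T_0+C\gamma .
\]
This is impossible if $\gamma$ is small and $T_0$ is large.
\end{proof}

\subsection{Construction of the fixed data}\label{ssfinal}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Equation \eqref{motion} is invariant under translations and under the scaling $(t,x,\ep,u,b)\mapsto(st,sx,s\ep,s^{1/2}u,s^{-3/2}b)$. So we may assume that $D_s\supset\{|x|<20\}$ and $T\ge2T_0$. Take $\gamma$, $v_0$ and $\mathcal V$ from Section \ref{sslink}, and fix disjoint open cubes $Q_k\subset Q$.

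We use a gliding hump construction. Pairs $(u_0,b)$ are measured in the norm $\|u_0\|+\|b\|_*$. We build increasing finite families $\mathcal B_k$ of disjoint closed balls, data
\[
u_0^k=\Big(1_{D_s}+\sum_{B\in\mathcal B_k}a_B1_B\Big)e_1,\quad0<a_B\le1,\qquad b^k\in C_c^\infty((0,T)\times D_s;\R^d),
\]
and tolerances $\tau_k\le\tau_{k-1}/2$. The pair $(u_0^k,b^k)$ will lie within $\tau_{k-1}$ of $(u_0^{k-1},b^{k-1})$. Start with $\mathcal B_0=\emptyset$, $b^0=0$ and $\tau_0=\min(\tau,\gamma)/3$. Stage $k$ has two parts.

\medskip
\emph{A cloud of fragments.}
For small $r$, place in $Q_k$ a number $M$ of pairs of closed balls $B_j^-$ and $B_j^+=B_j^-+3re_2$ of radius $r$. We require $2^{-k}\le Mr^{d-1}\le2^{1-k}$ and that the convex hulls of the pairs be disjoint. Put
\[
\Lambda_k(u)=\frac1{3r}\sum_{j=1}^M\Big(\int_{B_j^+}u_2\,dx-\int_{B_j^-}u_2\,dx\Big),\qquad I_k(b,t)=\int_0^t(t-s)\Lambda_k(b(s))\,ds .
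\]
Integration along the direction $e_2$ shows that
\begin{equation}\label{BD}
|\Lambda_k(u)|\le|\partial_2u_2|(D)\qquad\text{for }u\in BD(D).
\end{equation}
In particular $I_k(b^{k-1},t)$ is bounded independently of $r$.

Let $\beta_k$ be a smooth force with $\|\beta_k\|_*=\tau_{k-1}/4$. We take it to be $e_2$ times a nonnegative bump function of time, supported in $(0,T/4)$, times the same rescaled nonnegative bump function in each $B_j^+$. For $t\ge T/2$,
\[
I_k(\beta_k,t)\ge c\,\tau_{k-1}\,r^{-1}(Mr^d)^{1/2}\ge c\,\tau_{k-1}2^{-k/2}r^{-1/2}.
\]
Fix $r$ so small that $\tilde b^k=b^{k-1}+\beta_k$ satisfies $I_k(\tilde b^k,t)\ge k+1$ on $[T/2,T]$. Then choose $\tau_k'\le\tau_{k-1}/4$ such that
\begin{equation}\label{cloud}
I_k(b,t)\ge k\quad\text{on }[T/2,T]\qquad\text{whenever }\|b-\tilde b^k\|_*\le3\tau_k' .
\end{equation}

\medskip
\emph{A linkage.}
Form $\mathcal B_k$ by adding to $\mathcal B_{k-1}$ the balls $B_j^\pm$ and finitely many balls of $\mathcal V$. Take so many of the latter that Lemma \ref{crank} gives sets $V_k$ and $E_k$ with
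\[
C_0\Ha(\partial V_k)^{1/2}\le\tau_k'/2,\qquad|E_k|^{1/2}\le\min(1/k,\gamma T/6),
\]
where $C_0$ is the constant of Proposition \ref{follow}. Give the new balls amplitudes $a_B>0$ so small that $\|u_0^k-u_0^{k-1}\|\le\tau_{k-1}/4$.

Let $\bar u^k$ be the free motion with data $(u_0^k,v_0,\tilde b^k)$ and $\Sigma=\partial D_s\cup\partial V_k\cup\bigcup_{B\in\mathcal B_k}\partial B$. Then $\Sigma_0=\partial V_k$. Since $\|\tilde b^k\|_*\le2\tau_0\le\gamma$ and $|u_0^k|=1$ on $E_k$, Lemma \ref{crank} gives
\[
\|\bar u^k(t)\|_{L^2(E_k)}\ge\gamma T/3\qquad\text{on }[T/2,T].
\]
Because $\bar u^k$ is bounded, we can choose $\eta_k\le1/k$ such that, for these $t$,
\begin{equation}\label{conc}
\|u-\bar u^k(t)\|_{L^1}<\eta_k\quad\Longrightarrow\quad\|u\|_{L^2(E_k)}\ge\gamma T/4 .
\end{equation}
Indeed, $\int_{E_k}u\cdot\bar u^k\ge\|\bar u^k\|^2_{L^2(E_k)}-\eta_k\|\bar u^k\|_\infty$.

Proposition \ref{follow} provides a horizon $\ep_k<1/k$, which may be taken from any prescribed sequence tending to zero. It also provides a force $b^k$ with $\|b^k-\tilde b^k\|_*<\tau_k'$ for which
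\begin{equation}\label{close}
\max_{0\le t\le T}\|u^{\ep_k}(t)-\bar u^k(t)\|_{L^1}<\eta_k .
\end{equation}
At the fixed horizon $\ep_k$ the solution depends continuously on the data. So we may take $b^k$ smooth and compactly supported. We may also choose $\tau_k\le\tau_k'$ such that \eqref{close} holds for all data $(u_0,v_0,b)$ with $(u_0,b)$ within $2\tau_k$ of $(u_0^k,b^k)$. This completes stage $k$.

\medskip
\emph{The limit data.}
The pairs $(u_0^k,b^k)$ converge to a pair $(u_0,b)$ that lies within $2\tau_k$ of the $k$-th pair for every $k$. In particular $\|b\|_*<\tau$. The displacement $u_0$ is bounded and piecewise constant. Its jump set has finite area, because the spheres of $\mathcal V$ and those of the clouds have finite total area. The cohesive evolutions with the data $(u_0,v_0,b)$ satisfy \eqref{close} for every $k$. So (a) follows from \eqref{conc}, with $c=(\gamma T/4)^2$.

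For (b), let $k\ge j$. The balls of the $j$-th cloud are pieces of the free motion $\bar u^k$. On them $v_0=0$ and $u_0^k\cdot e_2=0$. Balance of momentum in each ball gives $\Lambda_j(\bar u^k(t))=I_j(\tilde b^k,t)$. We have $\|\tilde b^k-\tilde b^j\|_*\le\tau_j'+2\tau_j\le3\tau_j'$. So \eqref{cloud} shows that $\Lambda_j(\bar u^k(t))\ge j$ for $t\in[T/2,T]$. By \eqref{close}, every $L^1$ limit point $u$ of $u^{\ep_k}(t)$ satisfies $\Lambda_j(u)\ge j$ for all $j$. By \eqref{BD}, $u\notin BD(D)$.
\end{proof}

\section{Conclusions}\label{sec6}

The passage from cohesive dynamics to a brittle fracture evolution requires no hypothesis on the solutions. Finite energy of the data is enough for convergence in $L^p$ with $p<2$, for the energy inequality in $GSBD^2$ at every time, and for the elastic wave equation. For this class of data the result cannot be strengthened to mean square convergence or to $SBD$. Small fragments can carry a fixed part of the mean square displacement, and by \eqref{defect} this is always accompanied by a loss of energy in the limit.

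The force in Theorem \ref{thmsharp} acts on the time scale of the horizon, and it is only integrable in time with values in $L^2$. It therefore lies outside the class $C^1([0,T];L^2)$ in which the existence theorem of \cite{Lipton} is stated. Theorems \ref{thmconv}--\ref{thmwave} cover that class. Whether mean square convergence can fail within it, and in particular for $b=0$, is not decided here.

\end{document}
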